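\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\title[Triangular--elliptic operators and similarity]
{Brown measure of triangular--elliptic operators: a short proof by similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brown measure, triangular--elliptic operators, Hermitian reduction}
\subjclass{46L54 (Primary), 15B52 (Secondary)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\adj}{^{\star}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belinschi, \'Sniady and Speicher that
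the Brown measure of a triangular--elliptic operator is uniform on an ellipse.
Conjugation by an exponential function turns the operator into an ordinary
elliptic element, whose Brown measure we obtain from a $2\times2$ matrix
identity and one inequality. All parameter values are covered, including the
degenerate ones, and neither the circular nor the elliptic law is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaussian matrices with two variances}
Among the simplest non-Hermitian random matrices without unitary invariance is
the centered Gaussian $N\times N$ matrix whose entries have variance $\alpha/N$
above the diagonal and $\beta/N$ below it, and in which the product of two
transposed entries has mean $\gamma/N$. Here $\alpha,\beta\ge0$, $\gamma\in\C$
and $|\gamma|\le\sqrt{\alpha\beta}$. Its limit in $\star$-moments is called a
\emph{triangular--elliptic operator}. This family contains the circular,
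semicircular and elliptic elements, as well as the quasinilpotent operator of
Dykema and Haagerup \cite{DH}.

\subsection{Brown measure of the limit}
Belinschi, \'Sniady and Speicher \cite[Section~6, Theorem~3]{BSS} proved that
the Brown measure of such an operator is uniform on an ellipse. The semi-axes
are $\sqrt L\pm|\gamma|/\sqrt L$, where $L$ is the logarithmic mean of $\alpha$
and $\beta$. This is the theorem we prove here. (The other theorem of
\cite{BSS} rederives a result of Haagerup and Larsen. We do not discuss it, nor
the results of that paper on sums and polynomials.)

The case $\alpha=\beta$ was known earlier \cite{Larsen,BL}, and the case
$\gamma=0$ is due to Aagaard and Haagerup \cite{AH}. Belinschi, Yin and Zhong
\cite{BYZ} later recovered the theorem for $\alpha,\beta>0$ by operator-valued
subordination and the push-forward method of Zhong \cite{Zhong}. In the physics
literature, matrices of this kind appear as the cascade model; see \cite{PGB}.

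\subsection{The main tools: $\mathbf{(i)}$ similarity}
The proof in \cite{BSS} solves a nonlinear system for four unknown functions on
$(0,1)$, which leads to a transcendental equation. We avoid this system by
showing that, for $\alpha,\beta>0$, the operator is \emph{similar} to an
elliptic element.

The conjugation which does this is not new. Cook, Hachem, Najim and Renfrew
\cite[Section~2]{CHNR} applied its matrix version to independent entries, that
is, to $\gamma=0$. They obtained a circulant variance profile, and recovered
the disc of Aagaard and Haagerup from their general theorem on variance
profiles. It is also well known that constant row and column sums make an
operator-valued semicircular system scalar-valued; compare \cite{NSS}. What we
add is that the conjugation can be performed on the operator itself, that it
leaves $\gamma$ untouched, and that it also settles the case $\alpha\beta=0$.

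\subsection{The main tools: $\mathbf{(ii)}$ Hermitian reduction inside the ellipse}
For an elliptic element, Hermitian reduction \cite{JNPZ,BSS} gives a familiar
equation for a $2\times2$ matrix of numbers; see \cite{AK} for a detailed study
of its scalar form. The remaining task is to remove the regularization
parameter $\epsilon$. In \cite{BSS} one shows that the limit $\epsilon\to0$
exists, then that it is continuous in the spectral parameter, and then chooses
between two branches on each side of the ellipse. We replace these three steps
by the single inequality \eqref{eq:bound}, valid inside the ellipse. The inside
turns out to carry mass one, so the outside and the boundary need no analysis.

\subsection{Overview and results}
Section~\ref{sec:prelim} contains the definitions and the standard facts that
we use. Section~\ref{sec:similarity} establishes the similarity
(Proposition~\ref{prop:similar}), and Section~\ref{sec:elliptic} treats
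elliptic elements (Proposition~\ref{prop:elliptic}). In
Section~\ref{sec:triangular} we deal with $\alpha\beta=0$ and arrive at the
full statement, Theorem~\ref{thm:main}. Section~\ref{sec:final} comments on
other variance profiles.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brown measure and regularized Cauchy transform}
Let $\A$ be a von Neumann algebra with a faithful normal tracial state $\phi$.
For $a\in\A$ put
$$
\log\Delta_\epsilon(a)=\tfrac12\phi\big(\log(aa\adj+\epsilon^2)\big),\qquad
\Delta(a)=\lim_{\epsilon\downarrow0}\Delta_\epsilon(a).
$$
We use two basic facts \cite{FK,Brown,HS}. First, the Fuglede--Kadison
determinant $\Delta$ is multiplicative. Second, for $y\in\A$ there is a unique
compactly supported probability measure $\mu_y$, the Brown measure, with
\begin{equation}\label{eq:brown}
\log\Delta(\lambda-y)=\int_\C\log|\lambda-z|\,d\mu_y(z),\qquad\lambda\in\C.
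\end{equation}
Consequently $\mu_{dyd^{-1}}=\mu_y$ for every invertible $d\in\A$.

The regularized Cauchy transform of $y$ is
$$
g_\epsilon(\lambda)=2\frac{\partial}{\partial\lambda}
\log\Delta_\epsilon(\lambda-y)
=\phi\big(a\adj(aa\adj+\epsilon^2)^{-1}\big),\qquad a=\lambda-y.
$$
As $\epsilon\downarrow0$, the functions $\log\Delta_\epsilon(\lambda-y)$
decrease to the locally integrable function \eqref{eq:brown}, so they converge
to it locally in $L^1$. Taking Laplacians gives
\begin{equation}\label{eq:recover}
\mu_y=\lim_{\epsilon\downarrow0}\frac1\pi
\frac{\partial g_\epsilon}{\partial\bar\lambda}
\qquad\text{as distributions on }\C.
\end{equation}

\subsection{Triangular--elliptic operators}
Suppose that $\A$ contains $\B=L^\infty(0,1)$, with a conditional expectation
$\E\colon\A\to\B$ such that $\phi(a)=\int_0^1\E(a)(t)\,dt$. An element $x\in\A$
is \emph{triangular--elliptic} with parameters $(\alpha,\beta,\gamma)$ if the
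$\B$-valued free cumulants of $(x,x\adj)$ vanish in every order other than two
and, for $f\in\B$,
\begin{equation}\label{eq:cov}
\begin{aligned}
k(x,fx\adj)(t)&=\int_0^1K(t,s)f(s)\,ds,&\quad
k(x,fx)&=\gamma\,\phi(f),\\
k(x\adj,fx)(t)&=\int_0^1K(s,t)f(s)\,ds,&\quad
k(x\adj,fx\adj)&=\bar\gamma\,\phi(f).
\end{aligned}
\end{equation}
Here $K(t,s)=\alpha$ for $t<s$ and $K(t,s)=\beta$ for $t>s$. This is the
definition in \cite[Section~6.2]{BSS}.

We need only the defining properties of cumulants \cite{Speicher}. The
$\B$-valued moments are sums of nested cumulants over non-crossing partitions,
and for $a_j\in\A$, $f_j\in\B$ one has
\begin{equation}\label{eq:bimodule}
k(f_0a_1f_1,a_2f_2,\dots,a_nf_n)=f_0\,k(a_1,f_1a_2,\dots,f_{n-1}a_n)\,f_n.
\end{equation}

The logarithmic mean of $\alpha$ and $\beta$ is
\begin{equation}\label{eq:L}
L=\int_0^1\alpha^t\beta^{1-t}\,dt.
\end{equation}
It equals $0$ if $\alpha\beta=0$, and $\alpha$ if $\alpha=\beta$. In all other
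cases it equals $(\alpha-\beta)/(\log\alpha-\log\beta)$, and then
$L>\sqrt{\alpha\beta}$ by Jensen's inequality. In particular, $|\gamma|\le L$
always holds.

\subsection{Elliptic elements}\label{subsec:elliptic}
Let $L>0$ and $|\gamma|\le L$. An element $y\in\A$ is \emph{elliptic} with
parameters $(L,\gamma)$ if $\phi(yy\adj)=L$, $\phi(y^2)=\gamma$ and
\begin{equation}\label{eq:wick}
\phi(y_1\cdots y_n)=\sum_{\pi\in NC_2(n)}\ \prod_{\{i,j\}\in\pi}\phi(y_iy_j)
\end{equation}
for all $y_1,\dots,y_n\in\{y,y\adj\}$. Here $NC_2(n)$ is the set of
non-crossing pairings of $\{1,\dots,n\}$.

Let $\nu_{L,\gamma}$ be the image of the uniform probability measure on the
unit disc under the real-linear map
$$
T(w)=\sqrt L\,w+\gamma\bar w/\sqrt L.
$$
Write $\gamma=|\gamma|e^{2i\theta}$. The map $T$ stretches the directions
$e^{i\theta}$ and $ie^{i\theta}$ by the factors $\sqrt L\pm|\gamma|/\sqrt L$.
So $\nu_{L,\gamma}$ is uniform on an ellipse with these semi-axes if
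$|\gamma|<L$. It is the semicircle law of variance $L$ on the line
$e^{i\theta}\R$ if $|\gamma|=L$.

\section{Similarity}\label{sec:similarity}

\subsection{Conjugation by an exponential}\label{subsec:conj}
Let $x$ be triangular--elliptic. For $c\in\R$ define $d\in\B$ by
$d(t)=e^{ct/2}$ and put
$$
x_c=dxd^{-1},\qquad\text{so that}\qquad x_c\adj=d^{-1}x\adj d.
$$
By \eqref{eq:bimodule}, the cumulants of $(x_c,x_c\adj)$ again vanish in every
order other than two. Since $\B$ is commutative, the same rule gives
\begin{align*}
k(x_c,fx_c\adj)&=d^{2}\,k(x,d^{-2}fx\adj),&
k(x_c,fx_c)&=k(x,fx),\\
k(x_c\adj,fx_c)&=d^{-2}\,k(x\adj,d^{2}fx),&
k(x_c\adj,fx_c\adj)&=k(x\adj,fx\adj).
\end{align*}
Thus $x_c$ satisfies \eqref{eq:cov} with the same $\gamma$, and with $K$
replaced by
$$
K_c(t,s)=e^{c(t-s)}K(t,s).
$$

\subsection{Choice of the exponent}
Let $\alpha,\beta>0$. Take $c=\log(\alpha/\beta)$ and $y=x_c$. Then $K_c(t,s)$
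equals $\beta(\alpha/\beta)^{t-s}$ for $t>s$ and $\beta(\alpha/\beta)^{t-s+1}$
for $t<s$. In other words,
$$
K_c(t,s)=\beta\,(\alpha/\beta)^{(t-s)\bmod1}.
$$
The integral of $K_c$ in either variable is therefore the constant $L$ of
\eqref{eq:L}, and
$$
k(y,y\adj)=k(y\adj,y)=L,\qquad k(y,y)=\gamma,\qquad k(y\adj,y\adj)=\bar\gamma.
$$
Now expand $\E(y_1\cdots y_n)$, with $y_j\in\{y,y\adj\}$, as a sum of nested
cumulants over non-crossing pairings. In each term an innermost pair
contributes one of the four scalars above, which can be pulled out. Repeating
this, we obtain \eqref{eq:wick}. We have proved the following.

\begin{proposition}\label{prop:similar}
Let $x$ be triangular--elliptic with $\alpha,\beta>0$, and let
$d(t)=(\alpha/\beta)^{t/2}$. Then $dxd^{-1}$ is elliptic with parameters
$(L,\gamma)$, where $L$ is given by \eqref{eq:L}.
\end{proposition}

\section{Brown measure of elliptic elements}\label{sec:elliptic}

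Let $y$ be elliptic with parameters $(L,\gamma)$. We shall show that
$\mu_y=\nu_{L,\gamma}$. Replacing $y$ by $e^{-i\theta}y$ replaces $\gamma$ by
$|\gamma|$ and rotates both measures by $-\theta$, so we may take $\gamma\ge0$.

If $\gamma=L$, then $\phi\big((y-y\adj)\adj(y-y\adj)\big)=2L-2\gamma=0$. Hence
$y$ is self-adjoint, and $\mu_y$ is its spectral distribution. By
\eqref{eq:wick} this is the semicircle law $\nu_{L,L}$. From now on
$0\le\gamma<L$.

\subsection{The equation for the regularized Cauchy transform}
Let $\phi_2\colon\M_2(\A)\to\M_2(\C)$ apply $\phi$ to each entry. For
$\lambda=\lambda_1+i\lambda_2\in\C$ and $\epsilon>0$ put
$$
Y=\begin{bmatrix}0&y\\y\adj&0\end{bmatrix},\quad
\Lambda=\begin{bmatrix}i\epsilon&\lambda\\\bar\lambda&i\epsilon\end{bmatrix},
\quad R=(\Lambda-Y)^{-1},\quad\G=\phi_2(R).
$$
For $b\in\M_2(\C)$ let
$$
\eta(b)=\phi_2(YbY)=
\begin{bmatrix}Lb_{22}&\gamma b_{21}\\\gamma b_{12}&Lb_{11}\end{bmatrix}.
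$$
The standard equation for a matrix of semicircular elements \cite{Speicher} is
\begin{equation}\label{eq:dyson}
\G^{-1}=\Lambda-\eta(\G).
\end{equation}
We recall its proof. Put $b=\Lambda^{-1}$. Apply \eqref{eq:wick} entrywise and
sort the pairings by the partner of the first letter. For $n\ge1$ this gives
$$
\phi_2\big((Yb)^n\big)=\sum_{j+l=n-2}
\eta\big(\phi_2(b(Yb)^j)\big)\,\phi_2\big(b(Yb)^l\big).
$$
If $\epsilon>\|y\|$, then $R=\sum_{j\ge0}b(Yb)^j$, and summing over $n$ yields
$\phi_2(YR)=\eta(\G)\G$. Both sides are real-analytic in $\epsilon>0$, so they
agree for all $\epsilon>0$. Since $YR=\Lambda R-1$, this is \eqref{eq:dyson}.

With $a=\lambda-y$ we have
$$
R=\begin{bmatrix}
-i\epsilon(aa\adj+\epsilon^2)^{-1}&(aa\adj+\epsilon^2)^{-1}a\\
a\adj(aa\adj+\epsilon^2)^{-1}&-i\epsilon(a\adj a+\epsilon^2)^{-1}
\end{bmatrix}.
$$
Put $g=g_\epsilon(\lambda)$,
$u=\epsilon\,\phi\big((aa\adj+\epsilon^2)^{-1}\big)>0$ and
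$r=(u^2+|g|^2)^{-1/2}$. Since $\phi$ is a trace, $aa\adj$ and $a\adj a$ have
the same distribution, so
$$
\G=\begin{bmatrix}-iu&\bar g\\g&-iu\end{bmatrix},\qquad
\G^{-1}=r^2\begin{bmatrix}iu&\bar g\\g&iu\end{bmatrix}.
$$
The first row of \eqref{eq:dyson} now reads
$$
r^2u=\epsilon+Lu,\qquad r^2\bar g=\lambda-\gamma g.
$$
As $u>0$, it follows that $r>\sqrt L$ and
\begin{equation}\label{eq:ug}
u=\frac{\epsilon}{r^2-L},\qquad
g=\frac{\lambda_1}{r^2+\gamma}-\frac{i\lambda_2}{r^2-\gamma}.
\end{equation}
Inserting these values into $r^2(|g|^2+u^2)=1$, we get
\begin{equation}\label{eq:ellipsoid}
\frac{\lambda_1^2}{(r+\gamma/r)^2}+\frac{\lambda_2^2}{(r-\gamma/r)^2}
+\frac{\epsilon^2}{(r-L/r)^2}=1.
\end{equation}

\subsection{Removing the regularization}
The measure $\nu_{L,\gamma}$ is uniform on the open set $\mathcal E=\{q<1\}$,
where
$$
q(\lambda)=\frac{\lambda_1^2}{(\sqrt L+\gamma/\sqrt L)^2}
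+\frac{\lambda_2^2}{(\sqrt L-\gamma/\sqrt L)^2}.
$$
The area of $\mathcal E$ is $\pi(L^2-\gamma^2)/L$.

Both functions $r\mapsto r\pm\gamma/r$ are positive and increasing for
$r\ge\sqrt L$. So the first two terms of \eqref{eq:ellipsoid} add up to at most
$q(\lambda)$, and the third is at least $1-q(\lambda)$. For
$\lambda\in\mathcal E$ this gives
\begin{equation}\label{eq:bound}
0<r-\sqrt L<r-\frac Lr\le\frac{\epsilon}{\sqrt{1-q(\lambda)}}.
\end{equation}
Hence $r\to\sqrt L$ as $\epsilon\downarrow0$, uniformly on compact subsets of
$\mathcal E$. By \eqref{eq:ug} and \eqref{eq:recover}, the restriction of
$\mu_y$ to $\mathcal E$ has density
$$
\frac1\pi\frac{\partial}{\partial\bar\lambda}
\left(\frac{\lambda_1}{L+\gamma}-\frac{i\lambda_2}{L-\gamma}\right)
=\frac1{2\pi}\left(\frac1{L+\gamma}+\frac1{L-\gamma}\right)
=\frac1{\operatorname{area}(\mathcal E)}.
$$
Thus $\mu_y(\mathcal E)=1$. Being a probability measure, $\mu_y$ has no mass
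elsewhere. This proves the following known result \cite{Larsen,BL}.

\begin{proposition}\label{prop:elliptic}
An elliptic element with parameters $(L,\gamma)$ has Brown measure
$\nu_{L,\gamma}$.
\end{proposition}

\section{Brown measure of triangular--elliptic operators}\label{sec:triangular}

Let $x$ be triangular--elliptic. If $\alpha,\beta>0$, then
Propositions~\ref{prop:similar} and~\ref{prop:elliptic} give
$\mu_x=\mu_{dxd^{-1}}=\nu_{L,\gamma}$.

Suppose now that $\alpha\beta=0$. By Section~\ref{subsec:conj}, $\phi(x_c)=0$
and
$$
\phi(x_cx_c\adj)=\int_0^1\!\!\int_0^1e^{c(t-s)}K(t,s)\,ds\,dt.
$$
This tends to $0$ as $c\to+\infty$ if $\beta=0$, and as $c\to-\infty$ if
$\alpha=0$. By Jensen's inequality,
$$
\Delta(\lambda-x)^2=\Delta(\lambda-x_c)^2
\le\phi\big((\lambda-x_c)(\lambda-x_c)\adj\big)=|\lambda|^2+\phi(x_cx_c\adj).
$$
Therefore $\Delta(\lambda-x)\le|\lambda|$ for all $\lambda$. Averaging
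\eqref{eq:brown} over the circle $|\lambda|=\rho$ gives
$\int\log\max(\rho,|z|)\,d\mu_x(z)\le\log\rho$. So $\mu_x\{|z|>\rho\}=0$ for
every $\rho>0$, that is, $\mu_x=\delta_0$.

This completes the proof of the theorem of Belinschi, \'Sniady and Speicher.

\begin{theorem}\label{thm:main}
Let $x$ be a triangular--elliptic operator with parameters $\alpha,\beta\ge0$
and $\gamma=|\gamma|e^{2i\theta}$, where $|\gamma|\le\sqrt{\alpha\beta}$. Let
$L$ be the logarithmic mean \eqref{eq:L}. If $|\gamma|<L$, the Brown measure of
$x$ is the uniform probability measure on
$$
\left\{e^{i\theta}(\lambda_1+i\lambda_2):\ \lambda_1,\lambda_2\in\R,\quad
\frac{\lambda_1^2}{(L+|\gamma|)^2}+\frac{\lambda_2^2}{(L-|\gamma|)^2}<\frac1L
\right\}.
$$
In the two remaining cases the ellipse degenerates. If
$\alpha=\beta=|\gamma|>0$, the Brown measure is the semicircle law of variance
$\alpha$ on $e^{i\theta}\R$. If $\alpha\beta=0$, it is $\delta_0$.
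\end{theorem}

\begin{remark}
In \cite{BSS} the ellipse is described as the curve on which the outer and the
inner formula for the Cauchy transform $G$ agree. In our notation these are
$$
\gamma G^2-\lambda G+1=0,\qquad
G=\frac{L\bar\lambda-\bar\gamma\lambda}{L^2-|\gamma|^2}.
$$
(We take the sign of $\bar\gamma\lambda$ from the formula for $g_{21}$ in that
paper; in its arXiv version the later formula for $G$ has this sign
misprinted.) The second equation says that $\lambda=L\bar G+\gamma G$, and the
first then becomes $L|G|^2=1$. With $w=\sqrt L\,\bar G$ this means
$\lambda=T(w)$ and $|w|=1$. So the curve is the boundary of the ellipse in
Theorem~\ref{thm:main}.
\end{remark}

\section{Final remarks: Other variance profiles}\label{sec:final}

Proposition~\ref{prop:similar} explains why $\alpha$ and $\beta$ enter the
Brown measure only through their logarithmic mean. The triangular shape of $K$
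served only to find the conjugating function.

Indeed, let $x$ have only second-order cumulants, given by \eqref{eq:cov} with
any bounded kernel $K\ge0$. Suppose that for some positive invertible $d\in\B$
the kernel $d(t)^2K(t,s)d(s)^{-2}$ integrates to a constant $L>0$ in each
variable. The argument of Section~\ref{sec:similarity} then shows that
$dxd^{-1}$ is elliptic, with $|\gamma|\le L$ by the Cauchy--Schwarz inequality.
Hence $\mu_x=\nu_{L,\gamma}$. This is an elliptic counterpart of the
observation in \cite{CHNR} that variance profiles which are diagonally
conjugate to doubly stochastic ones give the circular law.

\end{document}
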